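\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{proposition}{\bf Proposition}[section]
\newtheorem{remark}{\bf Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\bf R}}
\newcommand{\Sp}{{\bf S}^{N-1}}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}
\title{A short proof of sharp decay estimates\\
for Schr\"odinger heat semigroups\\
with inverse square potential in Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a nonnegative operator $H=-\Delta+V$ in $\R^N$, $N\ge2$, with a radial potential of inverse square type.
For $\alpha\in\{0,1,2\}$, Ishige and Tateishi determined the norm of $\nabla^\alpha e^{-tH}$ between Lorentz spaces,
up to constants, in terms of harmonic functions for $H$.
We give a short proof of their theorem under the same hypotheses.
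It relies on no heat kernel estimate and sums no series of spherical harmonics.
The same proof gives two-sided estimates for derivatives of every order,
and their characterization of the Laplacian follows in a few lines.
\end{abstract}

\section{Introduction}
The subject of this paper is the size of the derivatives of $e^{-tH}$,
where $H:=-\Delta+V$ acts in $L^2(\R^N)$ and $N\ge 2$.
The potential $V=V(|x|)$ is required to satisfy, for some $m\in\{1,2,\dots\}$,
\begin{equation}
\tag{$\mbox{V}_m$}
\left\{
\begin{array}{l}
V\in C^m((0,\infty)),\qquad \sup_{r>0}r^{\ell+2}|V^{(\ell)}(r)|<\infty\quad(1\le\ell\le m),\vspace{3pt}\\
V(r)=\lambda_1r^{-2}+O(r^{-2+\rho_1})\quad\mbox{as}\quad r\to+0,\vspace{3pt}\\
V(r)=\lambda_2r^{-2}+O(r^{-2-\rho_2})\quad\mbox{as}\quad r\to\infty,
\end{array}
\right.
\end{equation}
with $\lambda_1,\lambda_2\ge\lambda_*:=-(N-2)^2/4$ and $\rho_1,\rho_2>0$.
The quantity to be estimated is
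$$
\|\nabla^\alpha e^{-tH}\|_{(L^{p,\sigma}\to L^{q,\theta})}
:=\sup\left\{\|\nabla^\alpha e^{-tH}\phi\|_{L^{q,\theta}}:\ \phi\in C_c(\R^N),\ \|\phi\|_{L^{p,\sigma}}=1\right\}\in[0,\infty],
$$
with derivatives taken in $\R^N\setminus\{0\}$.
The exponents range over the set $\Lambda$ of all $(p,q,\sigma,\theta)\in[1,\infty]^4$ with $p\le q$ such that
$\sigma=p$ if $p\in\{1,\infty\}$, $\theta=q$ if $q\in\{1,\infty\}$, and $\sigma\le\theta$ if $p=q$.

The study of such norms goes back to Simon~\cite{S} and Davies and Simon~\cite{DS}.
For $\alpha=0$ and bounded $V$, sharp large time rates in Lorentz spaces are due to Ioku, Ishige and Yanagida~\cite{IIY}.
Gaussian bounds for the heat kernel were proved by Ishige, Kabeya and Ouhabaz~\cite{IKO};
see \cite{LYZ} for a recent application to fractional powers of $H$.
Ishige and Tateishi obtained upper estimates for $\alpha\le1$ in \cite{IT01}
and two-sided estimates for $\alpha\le 2$ in \cite{IT02}.
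Our purpose is to give a simpler proof of the latter result.

We keep the notation of \cite{IT02}, and write $p'$ for the conjugate exponent of $p$.
Let $\{Q_{k,i}\}_{i=1}^{d_k}$ be a real orthonormal basis of the spherical harmonics of degree $k$,
so that $-\Delta_{\Sp}Q_{k,i}=\omega_kQ_{k,i}$ with $\omega_k:=k(N+k-2)$.
We always suppose that $H\ge0$ on $C_c^\infty(\R^N\setminus\{0\})$.
One calls $H$ {\it subcritical} if for each $W\in C_c(\R^N)$ there is $\epsilon>0$ with $H-\epsilon W\ge0$,
and {\it critical} otherwise.
Let $A^-_\lambda\le A^+_\lambda$ be the roots of $A(A+N-2)=\lambda$.
Put $A_{j,k}:=A^+_{\lambda_j+\omega_k}$ for $j=1,2$, except that $A_{2,0}:=A^-_{\lambda_2}$ when $H$ is critical.
By \cite[Theorem~1.1]{IKO}, applied to $V+\omega_kr^{-2}$, the ordinary differential equation
\begin{equation}
\label{eq:ode}
h_k''+\frac{N-1}{r}h_k'-\left(V+\frac{\omega_k}{r^2}\right)h_k=0\quad\mbox{in}\quad(0,\infty)
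\end{equation}
has a unique solution with $h_k(r)\sim r^{A_{1,k}}$ as $r\to+0$. It is positive, and
\begin{equation}
\label{eq:asy}
h_k(r)\sim c_kr^{A_{2,k}}(\log r)^{B_k}\quad\mbox{as}\quad r\to\infty
\end{equation}
with $c_k>0$. Here $B_k=0$, except that $B_0=1$ when $H$ is subcritical and $\lambda_2=\lambda_*$. Set
$$
J_{k,i}(x):=h_k(|x|)Q_{k,i}\left(\frac{x}{|x|}\right),
\qquad
\Gamma_{p,\sigma}(t):=\frac{\|h_0\|_{L^{p,\sigma}(B(0,\sqrt t))}}{h_0(\sqrt t)}\in(0,\infty].
$$
The remaining hypothesis is
\begin{equation}
\tag{N'}
\mbox{$H$ is subcritical,\quad or\quad $H$ is critical and $A_{2,0}>-N/2$.}
\end{equation}
The theorem which we reprove is \cite[Theorem~1.1]{IT02}.

\begin{theorem}
\label{Theorem:1.1}
Suppose that {\rm ($\mbox{V}_1$)} and {\rm (N')} hold, and fix $(p,q,\sigma,\theta)\in\Lambda$ and $\alpha\in\{0,1,2\}$.
With a constant $C$ independent of $t>0$,
$$
C^{-1}\Phi_\alpha(t)\le\|\nabla^\alpha e^{-tH}\|_{(L^{p,\sigma}\to L^{q,\theta})}\le C\Phi_\alpha(t),
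$$
where the value $\infty$ is allowed and
\begin{align*}
\Phi_0(t) & :=t^{-\frac N2}\Gamma_{p',\sigma'}(t)\Gamma_{q,\theta}(t),\\
\Phi_1(t) & :=t^{-\frac N2}\Gamma_{p',\sigma'}(t)
\left[\frac{\|\nabla h_0\|_{L^{q,\theta}(B(0,\sqrt t))}}{h_0(\sqrt t)}+t^{\frac N{2q}-\frac12}\right],\\
\Phi_2(t) & :=t^{-\frac N2}\Gamma_{p',\sigma'}(t)
\left[\frac{\|\nabla^2h_0\|_{L^{q,\theta}(B(0,\sqrt t))}}{h_0(\sqrt t)}
+\sum_{i=1}^N\frac{\|\nabla^2J_{1,i}\|_{L^{q,\theta}(B(0,\sqrt t))}}{h_1(\sqrt t)}+t^{\frac N{2q}-1}\right].
\end{align*}
\end{theorem}

The proof extends to all orders. As in \cite{IT02}, let
$$
I_k[f](r):=\int_0^r\frac{1}{s^{N-1}h_k(s)^2}\int_0^s\tau^{N-1}h_k(\tau)^2f(\tau)\,d\tau\,ds,
\qquad
J^n_{k,i}(x):=I_k^n[1](|x|)\,J_{k,i}(x),
$$
where $I_k^n$ is the $n$-th iterate of $I_k$.

\begin{theorem}
\label{Theorem:1.2}
Suppose that {\rm ($\mbox{V}_m$)} and {\rm (N')} hold, and fix $(p,q,\sigma,\theta)\in\Lambda$ and $1\le\alpha\le m+1$.
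Then the conclusion of Theorem~{\rm\ref{Theorem:1.1}} is valid with
$$
\Phi_\alpha(t):=t^{-\frac N2}\Gamma_{p',\sigma'}(t)
\left[\sum_{k+2n<\alpha}\sum_{i=1}^{d_k}
\frac{\|\nabla^\alpha J^n_{k,i}\|_{L^{q,\theta}(B(0,\sqrt t))}}{t^nh_k(\sqrt t)}+t^{\frac N{2q}-\frac\alpha2}\right].
$$
\end{theorem}

\begin{remark}
Theorem~{\rm\ref{Theorem:1.2}} contains the upper estimate {\rm\cite[Theorem~3.1~(b)]{IT02}}
and the lower estimate {\rm\cite[Theorem~1.2~(a)]{IT02}}.
For $\alpha\ge3$, matching bounds are given in {\rm\cite[Section~7]{IT02}} for special classes of potentials.
In the present generality they appear to be new.
\end{remark}

A quick consequence is the characterization of $-\Delta$ in \cite[Theorem~1.3]{IT02}.

\begin{theorem}
\label{Theorem:1.3}
Suppose that {\rm (N')} holds and that {\rm ($\mbox{V}_m$)} holds for all $m$. Fix $(p,q,\sigma,\theta)\in\Lambda$. If
$\|\nabla^\alpha e^{-tH}\|_{(L^{p,\sigma}\to L^{q,\theta})}\le C_\alpha t^{-\frac N2(\frac1p-\frac1q)-\frac\alpha2}$
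for all $\alpha$ and all $t>0$, then $V\equiv0$.
\end{theorem}

The proof of Theorem~\ref{Theorem:1.1} in \cite{IT02} expands $e^{-tH}\phi$ in all spherical harmonics.
Summing the series requires bounds that are uniform in $k$.
These are imported from \cite{IT01}, which uses supersolutions and the Gaussian upper bound of \cite{IKO}.
The lower estimate rests on a Gaussian lower bound for an $A_2$-weighted equation in a higher dimension.
Both halves pass through four cases, according to whether $h_0$ behaves like an integer power at $0$ and at $\infty$.
We rescale to $t=1$ and replace these steps by two observations.
\begin{itemize}
\item
The spherical $L^2$ norm of the {\it whole} part of degree $\ge k$ of a solution obeys one ordinary differential inequality.
Integrating it for $k\le2$ gives a Taylor formula in which the $J_{k,i}$ play the role of polynomials.
This yields the upper estimate.
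\item
Each $J_{k,i}$ is a stationary solution.
By the Taylor formula, the semigroup nearly reproduces it, with its derivatives, after it is cut off to a wide annulus.
These test functions yield the lower estimate.
\end{itemize}
Apart from the properties of $h_k$ stated above, only textbook facts are quoted.

Several ingredients are borrowed.
The splitting at $|x|=\sqrt t$, the radial identity~\eqref{eq:mode} and its iteration in Section~5
come from \cite{IT01,IT02}, which build on \cite{IK}.
Lemma~\ref{Lemma:2.2} is Davies' method of exponential weights~\cite{Dav}.
The differential inequality is a form of Kato's inequality~\cite{Kato}, in the spirit of Carleman's method of integral means.
Step~3 of Section~4 adapts the usual proof of on-diagonal lower bounds by the Schwarz inequality (see \cite{CG}).
Passing between gradient bounds for the semigroup and for harmonic functions by means of a reproducing formula
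is a theme of Coulhon, Jiang, Koskela and Sikora~\cite{CJKS}.

Section~2 contains the rescaling and three auxiliary lemmas.
The two halves of Theorem~\ref{Theorem:1.1} are proved in Sections~3 and~4,
and the other two theorems in Section~5.

\section{Preliminaries}
We assume ($\mbox{V}_m$) and (N'), and fix $(p,q,\sigma,\theta)\in\Lambda$.
Until the end of Section~4 we take $\alpha\le 2$.
Everywhere except in the derivation of \eqref{eq:point}, $\alpha\le m+1$ would do.
The positive constants $C$ and $c$, and those implied by $\asymp$,
may depend on these data and on the indices at hand, but never on $t$.
We write $r=|x|$, $\Omega:=\R^N\setminus\{0\}$, $\Omega_b:=\{0<r<b\}$ and
$$
[f](r):=\|f(r\,\cdot)\|_{L^2(\Sp)}.
$$

\subsection{Lorentz spaces and the operator $H$}
Put $X:=L^{p,\sigma}$, $X':=L^{p',\sigma'}$ and $Y:=L^{q,\theta}$. We refer to \cite{BS} for the following facts.
The quasi-norms are monotone, $\|f(\lambda\,\cdot)\|_X=\lambda^{-N/p}\|f\|_X$,
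and $\|fg\|_{L^1}\le C\|f\|_X\|g\|_{X'}$.
Convolution with an integrable kernel is bounded on $X$,
and convolution with $e^{-|x|}$ maps $X$ boundedly into $X\cap L^\infty\subset Y$.
Finally, if $U$ is open and $0\le g\in C(U)$, then
\begin{equation}
\label{eq:dual}
\|g\|_{X'(U)}\le C\sup\left\{\int g\phi\,dx:\ 0\le\phi\in C_c(U),\ \|\phi\|_X\le1\right\}.
\end{equation}
Indeed, $X'$ is the associate space of $X$, and a measurable $\phi$ can be truncated and mollified.

As in \cite[Section~2.1]{IT01}, the semigroup is defined through the ground state transform.
Thus $H$ is the self-adjoint operator in $L^2(\R^N)$ given by the closure of the form
$$
{\mathcal E}(f):=\int|\nabla(f/h_0)|^2h_0^2\,dx,\qquad f/h_0\in C_c^\infty(\R^N).
$$
It acts as $-\Delta+V$ in $\Omega$. We need one criterion for its domain.
\begin{itemize}
\item[(D)]
If $f\in C^2(\Omega)$ has bounded support, $f/h_0$ is bounded, ${\mathcal E}(f)<\infty$ and $(-\Delta+V)f\in L^2(\Omega)$,
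then $f\in\Dom(H)$.
\end{itemize}
To see this, let $\chi_n:=\min\{1,(2+n^{-1}\log r)_+\}$.
Since $h_0^2\le Cr^{2-N}$ near $0$, we have $\int|\nabla\chi_n|^2h_0^2\,dx\le C/n$.
So $\chi_nf\to f$ in the form norm, and $f$ lies in the form domain.
For the same reason $C_c^\infty(\Omega)$ is a form core, and an integration by parts gives~(D).

\subsection{Rescaling}
Put $\rho:=\sqrt t$ and
$$
L:=-\Delta+\rho^2V(\rho r),\qquad
g_k(r):=\frac{h_k(\rho r)}{h_k(\rho)},\qquad
G_{k,i}(x):=\frac{J_{k,i}(\rho x)}{h_k(\rho)}.
$$
Then $LG_{k,i}=0$ in $\Omega$ and $(e^{-tH}\phi)(\rho\,\cdot)=e^{-L}(\phi(\rho\,\cdot))$.
Let $T:=\nabla^\alpha e^{-L}$ and $\|T\|:=\|T\|_{(X\to Y)}$. With ${\mathcal G}:=\{G_{k,i}:k<\max\{\alpha,1\}\}$, set
$$
F:=\sum_{G\in{\mathcal G}}|\nabla^\alpha G|,\qquad
\Psi:=1+\|F\|_{Y(\Omega_1)},\qquad
\gamma:=\|g_0\|_{X'(\Omega_1)}.
$$

Call a positive function {\it almost increasing} if it is comparable to a nondecreasing one.
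By (N') we can fix $\kappa\in(0,1)$ smaller than $A_{j,0}+N/2$ and $A_{j,1}-A_{j,0}$ for $j=1,2$.
The functions $r^{N/2-\kappa}h_k$, $r^D/h_k$ (for large $D$) and $r^{-\kappa}h_k/h_0$ (for $k\ge1$)
are almost increasing near $0$ and near $\infty$, hence in $(0,\infty)$. Therefore
\begin{align}
\label{eq:doub}
 & c\,(r/s)^{\kappa-\frac N2}\le g_k(r)/g_k(s)\le C(r/s)^D\qquad(0<s\le r),\\
\label{eq:gain}
 & g_k(r)\le Cr^\kappa g_0(r)\qquad(0<r\le2,\ k\ge1).
\end{align}
In particular $g_k(s)\asymp g_k(r)$ when $s\asymp r$, which we use without comment.
Since $g_k(1)=1$, we have $\gamma\ge c$, and likewise $\|g_0\|_{Y(\Omega_1)}\ge c$. A change of variables now gives
$$
\|\nabla^\alpha e^{-tH}\|_{(X\to Y)}=\rho^{\frac Nq-\frac Np-\alpha}\|T\|,
\qquad
\Phi_\alpha(t)\asymp\rho^{\frac Nq-\frac Np-\alpha}\gamma\Psi.
$$
So Theorem~\ref{Theorem:1.1} is the statement
\begin{equation}
\label{eq:goal}
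\|T\|\asymp\gamma\Psi\qquad\mbox{uniformly in $\rho>0$}.
\end{equation}

\subsection{Two standard estimates}
\begin{lemma}
\label{Lemma:2.1}
There is an integer $K$ with the following property.
If $0<d\le|x|/2$ and $f,Lf,\dots,L^Kf\in L^2(B(x,d))$, then $f$ is $C^{m+1}$ near $x$ and
$$
d^\beta|\nabla^\beta f(x)|\le C\sum_{j=0}^Kd^{2j-\frac N2}\|L^jf\|_{L^2(B(x,d))},\qquad 0\le\beta\le m+1.
$$
\end{lemma}
{\bf Proof.}
Map $B(x,d)$ onto the unit ball. By ($\mbox{V}_m$), $d^2L$ becomes $P=-\Delta+\tilde V$ with $\|\tilde V\|_{C^m}\le C$.
For $\ell\le m$ and $1<s<\infty$, interior regularity for the Poisson equation (see \cite[Chapter~9]{GT})
bounds $f$ in $W^{\ell+2,s}$ on a ball by $f$ and $Pf$ in $W^{\ell,s}$ on a slightly larger ball.
Use this first with $\ell=0$ and Sobolev's inequality, to raise $s$ from $2$ to a value above $N$.
Then raise $\ell$ until $W^{m+2,s}\subset C^{m+1}$ is reached.
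Each of these finitely many steps costs one power of $P$.
$\Box$\vspace{5pt}

The choice $d=|x|/2$ gives
\begin{equation}
\label{eq:int}
|x|^\beta|\nabla^\beta f(x)|\le C\max_{j\le K}\ \sup_{|x|/2<s<2|x|}s^{2j}[L^jf](s).
\end{equation}
Applying this to $G_{k,i}$ and recalling \eqref{eq:gain}, we get
\begin{equation}
\label{eq:F}
|\nabla^\beta G_{k,i}|\le Cr^{-\beta}g_k\quad\mbox{in }\Omega,
\qquad
F\le Cr^{-\alpha}g_0\quad\mbox{in }\Omega_1.
\end{equation}

\begin{lemma}
\label{Lemma:2.2}
Let $\xi$ be a real Lipschitz function with $|\nabla\xi|\le1$. For $\phi\in L^2$, $j\ge0$ and $0<s\le1$,
$$
\|e^\xi L^je^{-sL}\phi\|_{L^2}\le Cs^{-j}\|e^\xi\phi\|_{L^2},
$$
where $C$ depends only on $j$.
\end{lemma}
{\bf Proof.}
By truncation we may take $\xi$ bounded.
Let $\eta\in{\bf C}$, $|\eta|=1$, $\operatorname{Re}\eta\ge1/2$, and put $w:=g_0^{-1}e^{-\tau\eta L}\phi$. Then
$$
\frac12\frac d{d\tau}\int|w|^2e^{2\xi}g_0^2\,dx
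=-\operatorname{Re}\left(\eta\int\nabla w\cdot\nabla(\bar we^{2\xi})\,g_0^2\,dx\right)
\le2\int|w|^2e^{2\xi}g_0^2\,dx,
$$
because $-\frac12|\nabla w|^2+2|w||\nabla w|\le2|w|^2$.
Hence $\|e^\xi e^{-zL}\phi\|_{L^2}\le e^{2|z|}\|e^\xi\phi\|_{L^2}$ for $|\arg z|\le\pi/3$.
Now apply Cauchy's formula on the circle $|z-s|=s/2$.
$\Box$

\subsection{Estimate of the remainder}
The remainder in our Taylor formula will be controlled by
$$
E:=\sum_{k=0}^\alpha r^{-k}g_k.
$$
For $H=-\Delta$ this function is constant. In general it can be large only because $A_{1,0}$ or $A_{2,0}$ is negative.
Accordingly, for $R_*>1$, let $\Sigma$ be the union of $(0,1/R_*)$, included only if $A_{1,0}<0$,
and $(R_*,\infty)$, included only if $A_{2,0}<0$. Put
$$
S:=\{x\in\Omega_1:\ \rho|x|\in\Sigma\},\qquad E_*:=E\,{\bf 1}_{\Omega_1\setminus S}.
$$
\begin{lemma}
\label{Lemma:2.3}
One can fix $R_*$, independently of $\rho$, so that the following hold.
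\begin{itemize}
\item[{\rm (a)}] $r^{-\alpha}g_0\le C|\nabla^\alpha g_0|$ in $S$. Consequently $E\le CF+E_*$ in $\Omega_1$.
\item[{\rm (b)}] $E_*\in Y$ and $\|E_*\|_Y\le C\Psi$.
\end{itemize}
\end{lemma}
{\bf Proof.}
We have $g_0\to r^A$ pointwise, with $A=A_{1,0}$ as $\rho\to0$ and $A=A_{2,0}$ as $\rho\to\infty$.
By \eqref{eq:ode} and ($\mbox{V}_m$), $g_0$ stays bounded in $C^{m+2}([1/2,2])$, so the convergence holds in $C^{m+1}([1/2,2])$. Thus
$$
\rho^\alpha h_0^{(\alpha)}(\rho)/h_0(\rho)=g_0^{(\alpha)}(1)\to A(A-1)\cdots(A-\alpha+1).
$$
The limit is nonzero if $A<0$. So $s^{-\alpha}h_0(s)\le C|h_0^{(\alpha)}(s)|$ in $\Sigma$ for large $R_*$.
This proves~(a), since $E\le Cr^{-\alpha}g_0$ in $\Omega_1$ by \eqref{eq:gain}.

If $A_{j,0}\ge0$, then $\lambda_j=A_{j,0}(A_{j,0}+N-2)\ge0$, and so $A_{j,k}\ge k$ for all $k$.
Hence each $s^{-k}h_k(s)$ is almost increasing on the interval $(0,\infty)\setminus\Sigma$.
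We may suppose $\Omega_1\setminus S\ne\emptyset$; let $b$ be the supremum of $|x|$ over this set.
Then $E_*\le CE(b)\le Cb^{-\alpha}g_0(b)$, and
$$
\|E_*\|_Y\le Cb^{\frac Nq-\alpha}g_0(b)\asymp\|r^{-\alpha}g_0\|_{Y(\{b<r<2b\})}<\infty.
$$
This is at most $C$ if $b\ge1/2$. Otherwise $\{b<r<2b\}\subset S$, and (a) bounds it by $C\Psi$.
$\Box$

\section{Upper decay estimates}
Let $\Pi_k$ be the projection, on each sphere $\{|x|=r\}$, onto the spherical harmonics of degree $\ge k$,
and let $f_{k,i}(r):=(f(r\,\cdot),Q_{k,i})_{L^2(\Sp)}$. Put
$$
{\mathcal D}:=\bigcap_j\Dom(L^j),\qquad
\|f\|_{K,x}:=\sum_{j=0}^K\|L^jf\|_{L^2(B(x,4))}.
$$
Then $e^{-sL}$ maps $L^2$ into ${\mathcal D}$ for $s>0$, and ${\mathcal D}\subset C^{m+1}(\Omega)$ by Lemma~\ref{Lemma:2.1}.
From now on all functions are real.

\begin{lemma}
\label{Lemma:3.1}
For each $k\ge0$ there is an integer $K$ such that, for $f\in{\mathcal D}$ and $0<r\le2$,
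\begin{equation}
\label{eq:tail}
[\Pi_kf](r)\le Cg_k(r)\|f\|_{K,0}.
\end{equation}
Moreover, there are numbers $a_{k,i}$, independent of $r$, such that
\begin{equation}
\label{eq:coef}
|a_{k,i}|\le C\|f\|_{K,0},\qquad|f_{k,i}(r)-a_{k,i}g_k(r)|\le Cr^2g_k(r)\|f\|_{K,0}.
\end{equation}
\end{lemma}
{\bf Proof.}
Put $\nu:=r^{N-1}g_k^2$ and $\mu(r):=\int_0^r\nu\,ds$. By \eqref{eq:doub}, $\mu\asymp r\nu$.
Since $A_{1,k}\ge1-N/2$, we have $\int_0^1\nu^{-1}\,dr=\infty$.
It follows that, for functions on $(0,2]$ with $w'\in L^2(d\mu)$ and $v\in L^1(d\mu)$,
\begin{equation}
\label{eq:flux}
(\nu w')'\ge-\nu v\quad\mbox{implies}\quad\nu w'\ge-\int_0^rv\,d\mu.
\end{equation}
Indeed, $\nu w'+\int_0^rv\,d\mu$ is nondecreasing.
If it were negative somewhere, then $\nu w'$ would stay below a negative constant near $0$, contrary to $w'\in L^2(d\mu)$.
\vspace{3pt}
\newline
\underline{Step 1}: {\it The differential inequality.}
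Regard $U_j(r):=g_k(r)^{-1}(\Pi_k(-L)^jf)(r\,\cdot)$ as a $C^2$ function with values in $L^2(\Sp)$,
whose norm we denote by $\|\cdot\|$. By \eqref{eq:ode},
\begin{equation}
\label{eq:U}
(\nu U_j')'=\nu r^{-2}(-\Delta_{\Sp}-\omega_k)U_j+\nu U_{j+1}.
\end{equation}
Write $U_j=(g_0/g_k)\Pi_kz$ with $z:=(-L)^jf/g_0$. Then $g_k\|U_j'\|\le Cg_0[\nabla z]$.
This is clear for $k=0$. For $k\ge1$ it follows from $|(g_0/g_k)'|\le Cg_0/(rg_k)$, which holds by \eqref{eq:F},
and from Poincar\'e's inequality on the sphere, $[\Pi_kz]\le Cr[\nabla z]$.
As $L^jf$ is in the form domain, we conclude that $\|U_j'\|\in L^2(d\mu)$.

Let $w_j:=(1+\|U_j\|^2)^{1/2}$, so that $|w_j'|\le\|U_j'\|$.
Since $-\Delta_{\Sp}\ge\omega_k$ on the range of $\Pi_k$, \eqref{eq:U} gives
$$
w_j(\nu w_j')'=(U_j,(\nu U_j')')+\nu\left(\|U_j'\|^2-|w_j'|^2\right)\ge-\nu w_jw_{j+1}.
$$
By \eqref{eq:flux},
\begin{equation}
\label{eq:odi}
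-w_j'(r)\le\frac{Cr}{\mu(r)}\int_0^rw_{j+1}\,d\mu.
\end{equation}
\underline{Step 2}: {\it Integration.}
By \eqref{eq:doub} there is an integer $n$ with $r\le C\mu^{1/(2n)}$ in $(0,2]$. Also $\mu(2)\le C$.
Take $K$ large and normalize $\|f\|_{K,0}\le1$.
Then $\int_0^2w_n^2\,d\mu\le C$, and $w_j(2)\le C$ for $j\le n$ by Lemma~\ref{Lemma:2.1}.
We show by downward induction on $j\le n$ that
$$
\int_0^rw_j\,d\mu\le C\mu(r)^{1-\frac j{2n}},\qquad0<r\le2.
$$
For $j=n$ this is the Schwarz inequality.
If it holds for $j+1$, then \eqref{eq:odi} gives $-w_j'\le C\mu^{-j/(2n)}$.
Integrating over $(r,2)$, we get $w_j\le C\mu^{-j/(2n)}$, and the claim for $j$ follows.
The last step, $j=0$, gives $w_0\le C$, which proves \eqref{eq:tail}.
\vspace{3pt}
\newline
\underline{Step 3}: {\it A single coefficient.}
By \eqref{eq:U}, the functions $v_j:=(U_j,Q_{k,i})$ satisfy $(\nu v_j')'=\nu v_{j+1}$.
Applying \eqref{eq:flux} to $\pm v_j$, we obtain
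\begin{equation}
\label{eq:mode}
\nu v_j'=\int_0^rv_{j+1}\,d\mu.
\end{equation}
After increasing $K$ by one, \eqref{eq:tail} for $f$ and $Lf$ gives $|v_0|+|v_1|\le C$.
Hence $|v_0'|\le Cr$, and \eqref{eq:coef} holds with $a_{k,i}:=v_0(+0)$.
$\Box$\vspace{5pt}

Next we bound the local norms of a solution. Put $\bar g(y):=g_0(\min\{|y|,1\})$ and
$$
M_x(\phi):=\int e^{-|x-y|}\bar g(y)|\phi(y)|\,dy.
$$
\begin{lemma}
\label{Lemma:3.2}
For each $K$ we have $\|e^{-L}\phi\|_{K,x}\le CM_x(\phi)$ for all $\phi\in L^2$ and $x\in\R^N$.
\end{lemma}
{\bf Proof.}
Let $f\in{\mathcal D}$ and let $K'$ be large.
If $y\in\Omega_1$, then $|f(y)|\le C\bar g(y)\|f\|_{K',0}$ by \eqref{eq:int} and \eqref{eq:tail} with $k=0$.
If $|y|\ge1$, then $|f(y)|\le C\|f\|_{K',y}$ by Lemma~\ref{Lemma:2.1}.
With $\xi(y):=|x-y|$, Lemma~\ref{Lemma:2.2} therefore gives
$$
|(e^{-L/2}\psi)(y)|\le Ce^{-\xi(y)}\bar g(y)\|e^\xi\psi\|_{L^2},\qquad y\in\Omega,\ \psi\in L^2.
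$$
By duality, $\|e^{-\xi}e^{-L/2}\phi\|_{L^2}\le CM_x(\phi)$.
Lemma~\ref{Lemma:2.2}, now with $-\xi$, yields $\|e^{-\xi}L^je^{-L}\phi\|_{L^2}\le CM_x(\phi)$ for each $j$.
$\Box$\vspace{5pt}

The two lemmas combine into the Taylor formula.
\begin{proposition}
\label{Proposition:3.1}
Let $\phi\in L^2$, $u:=e^{-L}\phi$ and $M:=M_0(\phi)$.
There are numbers $a_{k,i}$ with $|a_{k,i}|\le CM$ such that, for each $\ell\ge0$ and $\beta\le m+1$,
\begin{equation}
\label{eq:taylor}
\Big|\nabla^\beta\Big(u-\sum_{k<\ell}\sum_{i=1}^{d_k}a_{k,i}G_{k,i}\Big)\Big|
\le CMr^{-\beta}(r^2g_0+g_\ell)\quad\mbox{in }\Omega_1.
\end{equation}
In particular,
\begin{equation}
\label{eq:point}
|u|\le CMg_0,\qquad|T\phi|\le CM(F+E)\quad\mbox{in }\Omega_1.
\end{equation}
\end{proposition}
{\bf Proof.}
Take $a_{k,i}$ from Lemma~\ref{Lemma:3.1} with $f=u$, and let $W$ be the difference in \eqref{eq:taylor}.
Since $LG_{k,i}=0$, Lemmas~\ref{Lemma:3.1} and \ref{Lemma:3.2} and \eqref{eq:gain} give, in $(0,2]$,
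$$
[W]\le CM(r^2g_0+g_\ell),\qquad r^{2j}[L^jW]=r^{2j}[L^ju]\le CMr^2g_0\quad(j\ge1).
$$
Now \eqref{eq:taylor} follows from \eqref{eq:int}.
For \eqref{eq:point} take $\ell=\beta=0$ and $\ell=\beta=\alpha$, and note that $r^{2-\alpha}\le1$ because $\alpha\le2$.
$\Box$\vspace{5pt}
\newline
{\bf Proof of the upper estimate in \eqref{eq:goal}.}
Let $\phi\in C_c(\R^N)$ and $\|\phi\|_X=1$.
H\"older's inequality gives $M\le C(\gamma+1)\le C\gamma$.
So $\|T\phi\|_{Y(\Omega_1)}\le C\gamma\Psi$ by \eqref{eq:point} and Lemma~\ref{Lemma:2.3}.
For $|x|\ge1$, Lemma~\ref{Lemma:2.1} with $d=1/2$ and Lemma~\ref{Lemma:3.2} give
$$
|T\phi(x)|\le CM_x(\phi)\le CMe^{-|x|}+C(e^{-|\cdot|}*|\phi|)(x).
$$
The right-hand side has norm at most $C\gamma$ in $Y$. Hence $\|T\|\le C\gamma\Psi$.
$\Box$

\section{Lower decay estimates}
The test functions are provided by the next lemma.
\begin{lemma}
\label{Lemma:4.1}
Let $G=G_{k,i}$ and $\epsilon>0$. There is $\psi\in C_c(\Omega)$ such that
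$$
|e^{-L}\psi-G|\le\epsilon g_0,\qquad|T\psi-\nabla^\alpha G|\le\epsilon(F+E)\quad\mbox{in }\Omega_1,
$$
and $\|\psi\|_X+\|\psi\|_{L^2}\le C_\epsilon$ with $C_\epsilon$ independent of $\rho$.
\end{lemma}
{\bf Proof.}
Take $\zeta\in C_c^\infty(B(0,2))$ with $0\le\zeta\le1$ and $\zeta=1$ in $B(0,1)$, and put $\zeta_R:=\zeta(\cdot/R)$.
Near $0$ the function $G/g_0$ is bounded and $g_0|\nabla(G/g_0)|$ is square integrable:
it vanishes if $k=0$, and it is $O(r^{A_{1,k}-1})$ with $A_{1,k}>1-N/2$ if $k\ge1$.
So $\zeta_RG\in\Dom(L)$ by (D).
The function $f_R:=L(\zeta_RG)=-2\nabla\zeta_R\cdot\nabla G-G\Delta\zeta_R$ is supported in $\{R\le r\le2R\}$,
and $|f_R|\le CR^D$ for $R\ge1$. By Lemma~\ref{Lemma:2.2},
$$
\left\|e^{-r}\left(e^{-L}(\zeta_RG)-\zeta_RG\right)\right\|_{L^2}
\le\int_0^1\|e^{-r}e^{-sL}f_R\|_{L^2}\,ds\le C\|e^{-r}f_R\|_{L^2}.
$$
Hence $e^{-L}(\zeta_RG)\to G$ in $L^2(\Omega_1)$ as $R\to\infty$.

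Let $\psi:=(\zeta_\tau-\zeta_{1/\tau})G$ with $\tau\ge2$, and let $R\ge2\tau$.
By \eqref{eq:doub}, the norms of $\psi$ are bounded in terms of $\tau$, and
$$
M_0(\zeta_RG-\psi)\le C\int_{\{r<2/\tau\}}r^{2\kappa-N}\,dx+C\int_{\{r>\tau\}}r^De^{-r}\,dx.
$$
This tends to $0$ as $\tau\to\infty$, uniformly in $\rho$ and $R$.
Fix $\tau$ large, apply \eqref{eq:point} to $\zeta_RG-\psi$, and let $R\to\infty$.
The lemma follows, since a pointwise bound by a continuous function is preserved under convergence in distributions.
$\Box$\vspace{5pt}
\newline
{\bf Proof of the lower estimate in \eqref{eq:goal}.}
We may suppose that $\|T\|<\infty$.
\vspace{3pt}
\newline
\underline{Step 1}: {\it We have $\|T\|\ge c$.}
Apply Lemma~\ref{Lemma:4.1} to $G_{\alpha,1}$ with a small fixed $\epsilon$, and let $U:=\{1/2<r<1\}$.
In $U$ the function $Q:=Q_{\alpha,1}(x/|x|)$ is orthogonal to all polynomials of degree less than $\alpha$.
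So Poincar\'e's inequality in $U$, applied $\alpha$ times, gives
$$
c\le\int_UQ\,e^{-L}\psi\,dx\le C\|T\psi\|_{L^1(U)}\le C\|T\psi\|_Y\le C\|T\|.
$$
\underline{Step 2}: {\it We have $\|T\|\ge c\Psi$.}
For $G\in{\mathcal G}$ let $\psi_G$ be given by Lemma~\ref{Lemma:4.1}.
Summing over $G$ and using Lemma~\ref{Lemma:2.3}~(a), we get
$F\le\sum_G|T\psi_G|+C\epsilon(F+E_*)$ in $\Omega_1$, with $C$ independent of $\epsilon$.
For small $\epsilon$ this gives
$$
F\le2\sum_{G\in{\mathcal G}}|T\psi_G|+C\epsilon E_*\quad\mbox{in }\Omega_1.
$$
By Lemma~\ref{Lemma:2.3}~(b), $\Psi$ is finite and $\Psi\le1+C_\epsilon\|T\|+C\epsilon\Psi$.
Fix $\epsilon$ so small that the last term can be absorbed, and use Step~1.
\vspace{3pt}
\newline
\underline{Step 3}: {\it There is $\delta\in(0,1)$, independent of $\rho$, such that}
\begin{equation}
\label{eq:low}
\|T\|\ge c\gamma\|r^{-\alpha}g_0\|_{Y(S\cap\Omega_\delta)}\quad\mbox{\it whenever}\quad S\cap\Omega_\delta\ne\emptyset.
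\end{equation}
Let $0\le\phi\in C_c(\Omega_\delta)$, $\phi\not\equiv0$, and $u:=e^{-L}\phi$. Then $M:=M_0(\phi)\asymp\int g_0\phi\,dx$.
By \eqref{eq:taylor} with $\ell=1$ and \eqref{eq:gain}, there is a number $a$ with
\begin{equation}
\label{eq:near}
|\nabla^\beta(u-ag_0)|\le C\delta^\kappa Mr^{-\beta}g_0\quad\mbox{in }\Omega_\delta,\qquad\beta\in\{0,\alpha\}.
\end{equation}
Since $G_{0,1}$ is a constant multiple of $g_0$, Lemma~\ref{Lemma:4.1} provides $\psi$
with $\|\psi\|_{L^2}\le C$ and $e^{-L}\psi\ge g_0$ in $\Omega_1$.
By the Schwarz inequality and \eqref{eq:near},
$$
M^2\le(\phi,e^{-L}\psi)^2\le\|e^{-L/2}\phi\|_{L^2}^2\|\psi\|_{L^2}^2
\le C\int u\phi\,dx\le C(a+C\delta^\kappa M)\int g_0\phi\,dx.
$$
The constants so far do not depend on $\delta$. Hence $a\ge cM$ for all small $\delta$.
Fixing $\delta$ small enough, we deduce from \eqref{eq:near} and Lemma~\ref{Lemma:2.3}~(a) that
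$|T\phi|\ge cMr^{-\alpha}g_0$ in $S\cap\Omega_\delta$.
Now \eqref{eq:low} follows from \eqref{eq:dual}, because $\|g_0\|_{X'(\Omega_\delta)}\asymp\gamma$ by \eqref{eq:doub}.
\vspace{3pt}
\newline
\underline{Step 4}: {\it Conclusion.}
Put $b:=R_*/\rho$. Suppose first that $b\ge\delta/2$ or $A_{2,0}\ge0$. Then
$$
g_0\le C(1+r^{A_{1,0}})\quad\mbox{in }\Omega_1.
$$
Indeed, $g_0\asymp r^{A_{1,0}}$ there for bounded $\rho$.
If $\rho\ge1$ and $A_{2,0}\ge0$, then $h_0$ is almost increasing in $[1,\infty)$,
so $g_0\le C$ where $\rho r\ge1$ and $g_0\le C(\rho r)^{A_{1,0}}$ where $\rho r<1$.
Moreover $r^{A_{1,0}}\in X'(\Omega_1)$.
Otherwise we would have $A_{1,0}<0$, $S\cap\Omega_\delta\neq\emptyset$ and $\gamma=\infty$, contrary to \eqref{eq:low}.
Therefore $\gamma\le C$, and Step~2 gives $\|T\|\ge c\gamma\Psi$.

Suppose next that $b<\delta/2$ and $A_{2,0}<0$. Then $\{b<r<\delta\}\subset S$.
By \eqref{eq:low}, it is enough to show that $\Psi\le CZ$, where $Z:=\|r^{-\alpha}g_0\|_{Y(\{b<r<\delta\})}$.
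The annuli $\{\delta/2<r<\delta\}$ and $\{b<r<2b\}$ give $Z\ge c$ and $Z\ge cb^{N/q-\alpha}g_0(b)$.
By \eqref{eq:F}, $\|F\|_{Y(\Omega_1\setminus\Omega_b)}\le C(Z+1)\le CZ$. Finally, for $G_{k,i}\in{\mathcal G}$,
\begin{equation}
\label{eq:core}
\|\nabla^\alpha G_{k,i}\|_{Y(\Omega_b)}
=\frac{\rho^{\alpha-\frac Nq}}{h_k(\rho)}\|\nabla^\alpha J_{k,i}\|_{Y(\Omega_{R_*})}
\le Cb^{\frac Nq-\alpha}g_k(b)\le CZ,
\end{equation}
since the norm of $\nabla^\alpha J_{k,i}$ here is independent of $\rho$, and is finite by Step~2.
This proves \eqref{eq:goal}, and with it Theorem~\ref{Theorem:1.1}.
$\Box$

\section{Proofs of Theorems~\ref{Theorem:1.2} and \ref{Theorem:1.3}}
{\bf Proof of Theorem~\ref{Theorem:1.2}.}
Let $\tilde I_k$ be defined as $I_k$ with $g_k$ in place of $h_k$, and put
$$
G^n_{k,i}:=\tilde I_k^n[1]\,G_{k,i}=\frac{J^n_{k,i}(\rho\,\cdot)}{\rho^{2n}h_k(\rho)},
\qquad
{\mathcal G}:=\{G^n_{k,i}:\ k+2n<\alpha\}.
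$$
With $F$ and $\Psi$ formed from this family, the assertion is again \eqref{eq:goal}.
We have $LG^n_{k,i}=-G^{n-1}_{k,i}$ for $n\ge1$.
Since $\mu\asymp r\nu$, a bound $|v|\le r^s$ with $s\ge0$ implies $|\tilde I_k[v]|\le Cr^{s+2}$.
So \eqref{eq:int} gives
\begin{equation}
\label{eq:Gn}
|\nabla^\beta G^n_{k,i}|\le Cr^{2n-\beta}g_k\quad\mbox{in }\Omega,\qquad\beta\le m+1.
\end{equation}
Thus \eqref{eq:F} persists. So does \eqref{eq:core}, which gains a factor $\rho^{-2n}\le1$.
Only the bound for $T\phi$ in \eqref{eq:point}, and Lemma~\ref{Lemma:4.1} for $G=G^n_{k,i}$, remain to be checked.

Let $u=e^{-L}\phi$ and $M=M_0(\phi)$.
For $k<\alpha$ and each $i$, let $v_j$ be the functions in \eqref{eq:mode} for $f=u$, and put $a^j_{k,i}:=v_j(+0)$.
Then $|v_j|\le CM$ and $v_j=a^j_{k,i}+\tilde I_k[v_{j+1}]$ in $(0,2]$.
Let $n_k$ be the least integer with $k+2n_k\ge\alpha$, and set
$$
W:=u-\sum_{k+2n<\alpha}\sum_{i=1}^{d_k}a^n_{k,i}G^n_{k,i}.
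$$
The coefficient of $Q_{k,i}$ in $(-L)^jW$ is $g_k\tilde I_k^{\,n_k-j}[v_{n_k}]$ if $j\le n_k$, and $g_kv_j$ if $j>n_k$.
In both cases its modulus is at most $CMr^{\alpha-k-2j}g_k$.
Also $[\Pi_\alpha L^jW]=[\Pi_\alpha L^ju]\le CMg_\alpha$.
Hence $r^{2j}[L^jW]\le CMr^\alpha E$ in $(0,2]$, and \eqref{eq:int} gives $|\nabla^\alpha W|\le CME$ in $\Omega_1$.
This proves \eqref{eq:point}.

For $G=G^n_{k,i}$ put $P(s):=\sum_{j=0}^n(s-1)^jG^{n-j}_{k,i}/j!$.
Then $(\partial_s+L)P=0$ in $\Omega$ and $P(1)=G$.
By \eqref{eq:Gn} and (D), $\zeta_RP(s)\in\Dom(L)$.
The function $(\partial_s+L)(\zeta_RP)$ is supported in $\{R\le r\le2R\}$ and is bounded by a power of $R$, for $0\le s\le1$ and large $R$.
Duhamel's formula and Lemma~\ref{Lemma:2.2} show that $e^{-L}(\zeta_RP(0))\to G$ in $L^2(\Omega_1)$.
Since $|P(0)|\le C(1+r)^{2n}g_k$, the rest of the proof of Lemma~\ref{Lemma:4.1} applies with $\psi:=(\zeta_\tau-\zeta_{1/\tau})P(0)$.
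$\Box$\vspace{5pt}
\newline
{\bf Proof of Theorem~\ref{Theorem:1.3}.}
Choose $k\ge1$ with $\lambda_2+\omega_k<\omega_{k+1}$, so that $A_{2,k}<k+1$, and choose $\alpha>k+1+N/q$.
By Theorem~\ref{Theorem:1.2}, the bound $\gamma\ge c$ and \eqref{eq:asy},
$$
\|\nabla^\alpha J_{k,1}\|_{Y(\Omega_\rho)}\le C\rho^{\frac Nq-\alpha}h_k(\rho)\to0\quad\mbox{as}\quad\rho\to\infty.
$$
So $J_{k,1}$ is a polynomial in the connected set $\Omega$, and its degree is at most $k$ by \eqref{eq:asy}.
Its terms of degree less than $k$ are orthogonal to $Q_{k,1}$ on every sphere.
Hence $h_k$ is a positive multiple of $r^k$, and \eqref{eq:ode} forces $V\equiv0$.
$\Box$

\end{document}
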